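\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\confdim}{confdim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Optimal foldings and a linking obstruction]{Optimal foldings of snowflakes and a linking obstruction to embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a doubling metric space of Nagata dimension $n$. David proved that its snowflakes $X^\alpha$ can be folded into $\RR^n$ by Lipschitz light maps. We show that the efficiency of such foldings is decided by dimension alone. In every $\RR^N$ with $N\ge n$, the infimal dimension of the fibers is $\max\{\dim_A X-\alpha N,0\}$, and if $\dim_AX<\alpha N$ there is a folding of multiplicity at most $N/(N-n)$. We then show that the existence of embeddings is not decided by dimension and topology together. For $n+3\le N\le 2n$ we construct a geodesic space of Assouad dimension close to $n$ whose balls embed topologically in $\RR^N$, uniformly over all scales, but none of whose snowflakes embeds bi-Lipschitzly. If $N<2n$, the space has no quasisymmetric embedding in $\RR^N$ at all.
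\end{abstract}

\maketitle

\section{Introduction}

Two things can visibly prevent a metric space from fitting into a given Euclidean space $\RR^N$: it may have too much volume, or it may have the wrong topology. This paper asks whether anything else can. We find that the answer is no for foldings, and yes for embeddings.

Volume is measured by the Assouad dimension $\dim_A$ (see Section \ref{sec:prelim}). Spaces with $\dim_A X<\infty$ are called \emph{doubling}. For $0<\alpha\le1$ we write $X^\alpha$ for the \emph{snowflake} $(X,d^\alpha)$.

\begin{theorem}[Assouad \cite{Assouad}]\label{thm:assouad}
If $X$ is doubling and $0<\alpha<1$, then $X^\alpha$ embeds bi-Lipschitzly in some $\RR^N$.
\end{theorem}

Naor and Neiman \cite{NN} showed that $N$ can be kept bounded as $\alpha\to1$; see \cite{NR} for recent work on the order of magnitude of the dimension and distortion. To obtain an exact target dimension, David \cite{David} gave up injectivity. His theorem involves the following two notions.

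\begin{definition}
The \emph{Nagata dimension} $\dim_NX$ is the least $n$ for which there is a constant $c$ such that, for every $r>0$, the space $X$ has a cover by sets of diameter at most $cr$ in which no set of diameter at most $r$ meets more than $n+1$ members.
\end{definition}

\begin{definition}[Cheeger--Kleiner \cite{CK}]
An \emph{$r$-path} is a finite sequence whose consecutive points are at distance at most $r$. A Lipschitz map $f$ is \emph{Lipschitz light} if there is a constant $C$ such that, for all $r>0$, every $r$-path $P$ with $\diam f(P)\le r$ has $\diam P\le Cr$.
\end{definition}

\begin{theorem}[David \cite{David}]\label{thm:david}
If $\dim_NX=n<\infty$ and $0<\alpha<1$, then $X^\alpha$ has a Lipschitz light map to $\RR^n$, and to no Euclidean space of smaller dimension.
\end{theorem}

Lightness makes the fibers totally disconnected, but puts no bound on their size. Our first theorem determines how small they can be, in the dimension of Theorem \ref{thm:david} and in every higher one.

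\begin{theorem}\label{thm:fold}
Let $X$ be a doubling metric space of Nagata dimension $n$, let $0<\alpha<1$, and let $N\ge\max\{n,1\}$.
\begin{enumerate}[(a)]
\item For every $s>\max\{\dim_AX-\alpha N,0\}$ there are a Lipschitz light map $f\colon X^\alpha\to\RR^N$ and a constant $C$ such that each set
$$B(x,R)\cap f^{-1}(B(y,r^\alpha))\qquad (x\in X,\ y\in\RR^N,\ 0<r\le R)$$
can be covered by $C(R/r)^s$ balls of radius $r$. No Lipschitz map from $X^\alpha$ has this property with $s<\dim_AX-\alpha N$.
\item Suppose that $\dim_AX<\alpha N$, and put $k=\lfloor N/(N-n)\rfloor$. There are a Lipschitz light map $f\colon X^\alpha\to\RR^N$ and a constant $C$ such that each set $f^{-1}(B(y,r^\alpha))$ can be covered by $k$ balls of radius $Cr$.
\end{enumerate}
\end{theorem}

Balls in $X$ refer to the original metric $d$. In (b) we have $N>n$, by \eqref{eq:dims} below. Part (a) gives, for instance, a Lipschitz light map from the $\alpha$-snowflake of the Heisenberg group to $\RR^3$ all of whose fibers have Assouad dimension at most $4-3\alpha+\epsilon$. For related notions of fiber size, see \cite{DS2,BMV}.

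Part (b) says that double points suffice as soon as $N>3n/2$, and for $N>2n$ it gives $k=1$, that is, an embedding. Our main concern is the range $N\le2n$. There one cannot always remove the double points, because some $n$-dimensional polyhedra do not embed in $\RR^{2n}$. It is natural to expect that they can be removed whenever topology permits it at every location and scale, in the following sense.

\begin{definition}
A bounded metric space $X$ is \emph{uniformly embeddable} in $\RR^N$ if there are homeomorphisms $\omega_1,\omega_2$ of $[0,\infty)$ such that every ball $B(x,r)$ with $r\le\diam X$ has a map $g$ to $\RR^N$ satisfying
$$\omega_1\big(d(y,z)/r\big)\le|g(y)-g(z)|\le\omega_2\big(d(y,z)/r\big).$$
\end{definition}

Recall that an embedding $f$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y)\le t\,d(x,z)$ implies $d(f(x),f(y))\le\eta(t)\,d(f(x),f(z))$. Bi-Lipschitz embeddings of snowflakes are examples. A bounded connected space with a quasisymmetric embedding in $\RR^N$ is uniformly embeddable there. Our second theorem shows that the expectation above is false, even when there is almost as much spare volume as possible.

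\begin{theorem}\label{thm:link}
Let $n+3\le N\le2n$ and $\epsilon>0$. There is a compact geodesic metric space $X$ with
$$\dim_NX=n,\qquad \dim_AX<n+\epsilon,$$
which embeds topologically in $\RR^N$ and is uniformly embeddable there, such that:
\begin{enumerate}[(i)]
\item There is no injective $\frac12$-H\"older map from $X$ to $\RR^N$, and no snowflake $X^\alpha$ with $0<\alpha\le1$ embeds bi-Lipschitzly in $\RR^N$.
\item If $N<2n$, then $X$ has no quasisymmetric embedding in $\RR^N$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:fold}(b), the bound $N\le2n$ cannot be relaxed. The closest earlier results known to us are the spaces of Semmes \cite{Semmes1,Semmes2} that have no good parametrizations, their generalizations in \cite{PW}, and the planar examples in \cite{MW}. These concern targets of the same dimension as an underlying manifold, and Semmes's examples rest on wild Cantor sets in $\RR^3$. Theorem \ref{thm:link} holds in codimension as large as $n$ and uses only linking numbers modulo $2$.

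The proof of Theorem \ref{thm:fold} builds the map along a sparse sequence of scales, as in \cite{David}. Between two consecutive scales we add a random field that spreads the space evenly. Its moments are estimated by the method of local nondeterminism \cite{Berman}, and the local lemma is used in the manner of \cite{GKL,NN}. We then finish the step either with David's colored bump functions or with a general position argument. The snowflaking absorbs all constants lost in a step.

The proof of Theorem \ref{thm:link} starts from complexes in which two specified spheres are linked under every embedding, an idea going back to van Kampen and used in \cite{SS,FKT,FK,ST}. We make the two spheres small and far apart, and attach such complexes at all locations and scales. An injective map must bring the two spheres together, so each complex acts as a shortcut, comparable to those of \cite{LLR} but invisible in the metric of $X$. The shortcuts accumulate and force the map to be constant.

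\subsection{Dimension-theoretic considerations}
The number $k$ in Theorem \ref{thm:fold}(b) is the one in Hurewicz's theorem \cite{Hurewicz} that an $n$-dimensional compactum has a continuous map to $\RR^N$, $N>n$, with at most $N/(N-n)$ points in each fiber. It cannot be lowered when it is a prime power. Indeed, $kn\ge(k-1)N$, so by \cite{Sarkaria,Volovikov} every continuous map from the $n$-skeleton of the $(N+2)(k-1)$-simplex to $\RR^N$ has a fiber with at least $k$ points.

When $2N\ge3(n+1)$, an $n$-dimensional polyhedron embeds in $\RR^N$ exactly when its deleted product has an equivariant map to $S^{N-1}$ \cite{Weber}. Theorem \ref{thm:link} covers such pairs $(n,N)$. Thus no scale-invariant version of this criterion that follows from uniform embeddability can characterize quasisymmetric embeddability, even when it is combined with a bound on the Assouad dimension.

\subsection{Regular maps and conformal dimension}
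A Lipschitz map is \emph{regular} \cite{DS1} if the preimage of every ball of radius $r$ can be covered by boundedly many balls of radius $Cr$. A set $E\subseteq\RR^N$ is \emph{porous} if every ball contains a ball of comparable radius that misses $E$. The \emph{conformal Assouad dimension} $\confdim_AX$ is the infimum of $\dim_AY$ over all quasisymmetric images $Y$ of $X$.

\begin{corollary}\label{cor:regular}
Let $X$ be a metric space, $N\ge1$ and $0<\alpha<1$.
\begin{enumerate}[(i)]
\item $X^\alpha$ has a regular map onto a porous subset of $\RR^N$ if and only if $\dim_AX<\alpha N$.
\item Some quasisymmetric image of $X$ has a regular map onto a porous subset of $\RR^N$ if and only if $\confdim_AX<N$.
\end{enumerate}
\end{corollary}

David \cite{David} showed that, for compact bounded turning spaces, allowing branched quasisymmetries in the definition of conformal dimension collapses it to the Nagata dimension. Corollary \ref{cor:regular} shows that conformal dimension reappears, as the only obstruction, once the branching is uniformly finite and the image porous. By Theorem \ref{thm:link}, the corollary fails for embeddings, even among uniformly embeddable spaces.

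We do not characterize the spaces that embed when $N\le2n$. We also do not decide whether Theorem \ref{thm:link}(ii) extends to $N=2n$, and we do not treat the endpoint cases of Theorem \ref{thm:fold}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and collects the tools we quote. Theorem \ref{thm:fold} and Corollary \ref{cor:regular} are proved in Section \ref{sec:fold}. Theorem \ref{thm:link} is proved in Section \ref{sec:link}, which is independent of Section \ref{sec:fold}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}
Balls $B(x,r)$ are open. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. The balls of radius $r$ about a maximal $r$-separated subset of a set cover that set. The letter $C$ denotes a constant that may change from line to line.

We use the Lov\'asz local lemma in the following form \cite[Chapter 5]{AS}. Consider finitely many events, each determined by some of a family of independent random variables. Suppose that each event has probability at most $p$ and shares variables with at most $m$ others. If $ep(m+1)\le1$, then with positive probability none of them occurs.

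\subsection{Summary of dimensions}
A space is \emph{$(K,q)$-homogeneous} if, for $0<r\le R$, every $r$-separated subset of a ball of radius $R$ has at most $K(R/r)^q$ points. The Assouad dimension is the infimum of the $q$ for which this holds with some $K$. Writing $\dim_T$ for covering dimension, we have
\begin{equation}\label{eq:dims}
\dim_TX\le\dim_NX\le\dim_AX
\end{equation}
by \cite[Theorem 2.2]{LS} and \cite[Theorem 1.1]{LR}. A subset of $\RR^N$ is porous if and only if its Assouad dimension is less than $N$ \cite{Luukkainen}.

The next lemma is a single scale of \cite[Proposition 4.1]{LS}, applied to the metric $d/r$.

\begin{lemma}\label{lem:cover}
If $\dim_NX=n$, there is $c\ge1$ such that for every $r>0$ the space $X$ has a cover $\UU=\UU_0\cup\dots\cup\UU_n$ with the following properties. Its members have diameter at most $cr$, points in distinct members of one $\UU_i$ are more than $r$ apart, and every closed ball of radius $r$ lies in a member.
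\end{lemma}

With such a cover we associate the functions
$$\psi_U(x)=\min\{1,\dist(x,X\setminus U)/r\},\qquad U\in\UU.$$
They are $1/r$-Lipschitz, and $\psi_U$ vanishes outside $U$. At each point, at most one of them from each family $\UU_i$ is nonzero, and at least one of them equals $1$. The constants $K,q,c$ are inherited by subsets and rescalings of $X$.

\section{Proof of Theorem \ref{thm:fold}}\label{sec:fold}

\subsection{Passing from one scale to the next}\label{sub:step}
In this subsection $X$ is a \emph{finite} $(K,q)$-homogeneous space satisfying the conclusion of Lemma \ref{lem:cover} with parameters $n$ and $c$. We fix $0<\beta<1$ and assume that $q\ge\beta N$. For a small $\tau>0$ we write
$$\sigma=\tau^\beta.$$
Constants depend only on $K,q,n,c,\beta,N$ unless otherwise indicated. In particular, they do not depend on $\tau$ or on the number of points of $X$.

\begin{lemma}\label{lem:spread}
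There is $C_1\ge1$ with the following property. Given $\delta>0$ and $D\ge1$, let $\tau$ be sufficiently small. Then for every $\sigma/\tau$-Lipschitz map $f\colon X\to\RR^N$ there is a $C_1\sigma/\tau$-Lipschitz map $h$ with $|h-f|\le1/20$, such that every $\tau$-separated subset $Y$ of a ball of radius $1$ with $\diam h(Y)\le D\sigma$ has at most $\tau^{\beta N-q-\delta}$ points.
\end{lemma}

\begin{proof}
Let $t$ range over the numbers $1,\frac12,\frac14,\dots$ that are at least $\tau/18$. Choose maximal $t$-separated sets $V_t\subseteq X$, and put
$$\chi_{t,v}(x)=\max\{0,1-d(x,v)/2t\},\qquad v\in V_t.$$
Let $\xi_{t,v}$ be independent and uniformly distributed in the unit ball of $\RR^N$, and set
$$h=f+\kappa\sum_t t^\beta\sum_{v\in V_t}\chi_{t,v}\,\xi_{t,v}.$$
For each $t$, at most $K2^q$ of the $\chi_{t,v}$ are nonzero at any point. Since $\sum_tt^\beta\le C$, we can fix $\kappa>0$ so that always $|h-f|\le1/20$. Since $\sum_tt^{\beta-1}\le C\sigma/\tau$, the map $h$ is always $C_1\sigma/\tau$-Lipschitz.

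Let $\mathcal N$ be a maximal $\tau/3$-separated subset of $X$, and put $\gamma=q-\beta N\ge0$. For $v\in V_1$ and $y\in(\sigma/\sqrt N)\ZZ^N$, let
$$Z=Z(v,y)=\#\{x\in\mathcal N\cap B(v,3):|h(x)-y|\le\sigma\}.$$
We estimate the factorial moments of $Z$. Let $x_1,\dots,x_m$ be distinct points of $\mathcal N\cap B(v,3)$, and put
$$\rho_1=1,\qquad\rho_l=\min\{1,\dist(x_l,\{x_1,\dots,x_{l-1}\})\}\ge\tau/3.$$
Given $l$, choose $t\in(\rho_l/6,\rho_l/3]$ and $u\in V_t$ with $d(u,x_l)<t$. Then $\chi_{t,u}(x_l)>1/2$, while $\chi_{t,u}$ vanishes at $x_1,\dots,x_{l-1}$. Condition on all variables other than $\xi_{t,u}$. This determines $h(x_1),\dots,h(x_{l-1})$ and leaves $h(x_l)$ uniformly distributed in a ball of radius at least $\kappa t^\beta/2$. By induction on $l$,
$$\mathbb P\big(|h(x_l)-y|\le\sigma\text{ for all }l\le m\big)\le\prod_{l=1}^mC(\tau/\rho_l)^{\beta N}.$$
With $x_1,\dots,x_{l-1}$ fixed, homogeneity and summation over dyadic annuli give
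$$\sum_{x_l}(\tau/\rho_l)^{\beta N}\le\sum_{x_l}\Big(\tau^{\beta N}+\sum_{i<l}\big(\tau/d(x_l,x_i)\big)^{\beta N}\Big)\le Cm\tau^{-\gamma}\log(1/\tau).$$
Therefore
$$\EE\,[Z(Z-1)\cdots(Z-m+1)]\le\big(Cm\tau^{-\gamma}\log(1/\tau)\big)^m.$$
Take $m=\lceil8N/\delta\rceil$. For small $\tau$, Markov's inequality yields
$$\mathbb P\big(Z>\tau^{-\gamma-\delta/2}\big)\le\big(2Cm\tau^{\delta/2}\log(1/\tau)\big)^m\le\tau^{\delta m/4}\le\tau^{2N}.$$

The variable $Z(v,y)$ vanishes unless $|y-f(v)|\le5\sigma/\tau$, which leaves at most $C\tau^{-N}$ values of $y$ for each $v$. It depends only on the $\xi_{t,u}$ with $d(u,v)<5$. So each of the remaining events $\{Z(v,y)>\tau^{-\gamma-\delta/2}\}$ shares variables with at most $C\tau^{-N}$ others. By the local lemma, we can choose $h$ so that none of them occurs.

Now let $Y$ be as in the statement. Move each of its points by less than $\tau/3$ to a point of $\mathcal N$. The new points are distinct and lie in a single ball $B(v,3)$ with $v\in V_1$. Their images form a set of diameter at most $(D+C_1)\sigma$, which is covered by $C(D)$ balls $B(y,\sigma)$ centered on the lattice. Thus $\#Y\le C(D)\tau^{-\gamma-\delta/2}\le\tau^{-\gamma-\delta}$ for small $\tau$.
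\end{proof}

The next lemma is a one-scale form of the argument in \cite{David}.

\begin{lemma}\label{lem:light}
Suppose that $N\ge n$. There is $C_2\ge1$ such that for every $C_1\sigma/\tau$-Lipschitz map $h\colon X\to\RR^N$ there is a $C_2\sigma/\tau$-Lipschitz map $f'$ with $|f'-h|\le C_2\sigma$, for which every $\tau$-path $P$ with $\diam P>C_2\tau$ has $\diam f'(P)\ge\sigma$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cover} with $r=\tau$. Let $e_1,\dots,e_n$ be orthonormal vectors in $\RR^N$, and put
$$f'=h+\big(C_1(c+1)+1\big)\sigma\sum_{i=1}^n\sum_{U\in\UU_i}\psi_U\,e_i.$$
The two upper bounds hold for a suitable $C_2\ge c$.

Let $P$ be a $\tau$-path with $\diam P>c\tau$. A $\tau$-path in the union of $\UU_0$ stays in one member, so $P$ has a point $x$ outside that union. Then $\psi_U(x)=1$ for some $U\in\UU_i$ with $i\ge1$. Follow $P$ from $x$ in a direction in which it leaves $U$, and let $z$ be the first point outside $U$. Then $d(x,z)\le(c+1)\tau$, and $z$ belongs to no member of $\UU_i$. Comparing $e_i$-components gives $|f'(x)-f'(z)|\ge\sigma$.
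\end{proof}

\begin{lemma}\label{lem:general}
Suppose that $N>n$, and let $k=\lfloor N/(N-n)\rfloor$. There is $C_3\ge1$ with the following property. Let $h\colon X\to\RR^N$ be $C_1\sigma/\tau$-Lipschitz, and suppose that every $\tau$-separated set $Y$ with $\diam h(Y)\le C_3\sigma$ has at most $M$ points. Then there is a $C_3\sigma/\tau$-Lipschitz map $f'$ with $|f'-h|\le C_3\sigma$, for which every $\tau$-separated set $Y$ of $k+1$ points has
$$\diam f'(Y)\ge\frac{\sigma}{C_3M^k}.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:cover} with $r=\tau/2c$, so that the members have diameter at most $\tau/2$. Let $\phi_U=\psi_U/\sum_{U'}\psi_{U'}$. These functions are $C/\tau$-Lipschitz. Choose points $x_U\in U$ and independent $\xi_U$, uniform in the unit ball, and put
$$p_U=h(x_U)+\sigma\xi_U,\qquad f'=\sum_U\phi_U\,p_U.$$
If $\phi_U(x)>0$, then $|p_U-h(x)|\le(C_1+1)\sigma$. Hence $|f'-h|\le C\sigma$. This gives the Lipschitz bound for $d(x,y)\ge\tau$. For $d(x,y)<\tau$ the bound follows from
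$$f'(x)-f'(y)=\sum_U(\phi_U(x)-\phi_U(y))(p_U-h(x)).$$

Call the sets $\Delta(x)=\{U:\phi_U(x)>0\}$ \emph{simplices}. They have at most $n+1$ elements. The points $x_U$ from one family $\UU_i$ are $r$-separated, so a ball of radius $2\tau$ contains $x_U$ for at most $C$ sets $U$. Consequently each $U$ belongs to at most $C$ simplices. Moreover, if $C_3\ge2(2C_1+3)$, then a closed ball of radius $(2C_1+3)\sigma$ contains $h(x_U)$ for at most $CM$ sets $U$.

Call a tuple $(\Delta_0,\dots,\Delta_k)$ of pairwise disjoint simplices \emph{close} if the points $h(x_U)$, $U\in\bigcup_i\Delta_i$, form a set of diameter at most $(2C_1+3)\sigma$. Each $U$ appears in at most $CM^k$ close tuples. For $0<\theta<1$, call a close tuple \emph{bad} if there are points $z_i$ in the convex hulls of $\{p_U:U\in\Delta_i\}$ with $|z_i-z_0|\le\theta\sigma$ for all $i$.

These convex hulls have diameter at most $C\sigma$. At the cost of replacing $\theta\sigma$ by $C\theta\sigma$, we may therefore take the barycentric coordinates of the $z_i$ from a fixed list of $C\theta^{-n(k+1)}$ choices. For each choice, the $z_i$ are independent. Each has density at most $C\sigma^{-N}$, because one of its coordinates is at least $1/(n+1)$. So a close tuple is bad with probability at most
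$$C\theta^{kN-n(k+1)}\le C\theta.$$
Here we used that $(k+1)(N-n)>N$. By the local lemma, we can arrange that no tuple is bad, with $\theta=1/(C_3M^k)$ and $C_3$ large.

If $x_0,\dots,x_k$ are $\tau$-separated, then the simplices $\Delta(x_i)$ are pairwise disjoint. If their images under $f'$ formed a set of diameter less than $\theta\sigma$, this tuple would be close and bad.
\end{proof}

\subsection{The induction}
Now let $X,\alpha,N$ be as in Theorem \ref{thm:fold}. We choose parameters as follows.
\begin{itemize}
\item In case (a), take $\beta=\alpha$, choose $q$ with $\max\{\dim_AX,\alpha N\}<q<\alpha N+s$, and let $\delta=\alpha N+s-q$.
\item In case (b), choose $\beta$ with $\dim_AX<\beta N<\alpha N$, and let $q=\beta N$ and $\delta=(\alpha-\beta)/2k$.
\end{itemize}
In both cases $X$ is $(K,q)$-homogeneous for some $K$. Let $\tau$ be small, and put $r_j=\tau^j$ for $j\in\ZZ$. We define families $\CC_j$ of finite subsets of $X$, which our map must not compress.
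\begin{itemize}
\item In case (a), $\CC_j$ consists of the $r_j$-paths of diameter greater than $C_2r_j$, together with the $r_j$-separated sets of more than $\tau^{-s}$ points that lie in a ball of radius $r_{j-1}$.
\item In case (b), $\CC_j$ consists of the $r_j$-separated sets of $k+1$ points.
\end{itemize}

\begin{proposition}\label{prop:main}
If $\tau$ is small enough, there is an $\alpha$-H\"older map $f\colon X\to\RR^N$ such that $\diam f(Y)\ge r_j^\alpha/2$ for all $j\in\ZZ$ and $Y\in\CC_j$.
\end{proposition}

\begin{proof}
Suppose first that $X$ is finite. We construct maps $f_j$ such that
\begin{enumerate}[(1)]
\item $f_j$ is $\tau^{\beta-1}r_j^{\alpha-1}$-Lipschitz,
\item $\diam f_j(Y)\ge r_j^\alpha$ for all $Y\in\CC_j$, and
\item $|f_{j+1}-f_j|\le r_j^\alpha/10$.
\end{enumerate}
As long as $r_j>\diam X$, the family $\CC_j$ is empty and we take $f_j=0$. Suppose that $f_j$ has been constructed. Dividing $d$ by $r_j$ and $f_j$ by $r_j^\alpha$, we may assume that $j=0$. Then $f_0$ is $\sigma/\tau$-Lipschitz.

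In case (a), let $h$ come from Lemma \ref{lem:spread} with $D=2C_2+1$, and let $f_1$ be the map obtained from $h$ by Lemma \ref{lem:light}. Here $\sigma=\tau^\alpha$, so (2) holds for the paths in $\CC_1$. A separated set $Y\in\CC_1$ has $\diam h(Y)>(2C_2+1)\sigma$, and hence $\diam f_1(Y)>\sigma$.

In case (b), let $h$ come from Lemma \ref{lem:spread} with $D=C_3$. If $\diam h(Y)\le C_3\sigma$, then $\diam f_0(Y)\le C_3\sigma+1/10<1$. By (2) for $j=0$, such a set $Y$ is covered by $k$ balls of radius $1$. So the hypothesis of Lemma \ref{lem:general} holds with $M=k\tau^{-\delta}$. The resulting map $f_1$ satisfies
$$\diam f_1(Y)\ge\tau^{\beta+k\delta}/(C_3k^k)\ge\tau^\alpha\qquad(Y\in\CC_1),$$
because $\beta+k\delta<\alpha$ and $\tau$ is small.

In both cases $|f_1-f_0|\le1/20+C\sigma\le1/10$. The Lipschitz constant of $f_1$ is at most $C\tau^{\beta-1}\le\tau^{\beta-1}\tau^{\alpha-1}$. This last inequality is where we use $\alpha<1$. The induction is complete.

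We may assume that $\tau^\alpha\le1/2$. By (3), the maps $f_j$ converge to a map $f$ with $|f-f_j|\le r_j^\alpha/5$, and the required lower bounds follow from (2). If $r_{j+1}<d(x,y)\le r_j$, then (1) gives
$$|f(x)-f(y)|\le(\tau^{\beta-1}+1)r_j^\alpha\le H\,d(x,y)^\alpha,\qquad H=(\tau^{\beta-1}+1)\tau^{-\alpha}.$$

For general $X$, fix $x_0\in X$. The maps with $|f(x)|\le Hd(x,x_0)^\alpha$ for all $x$ form a compact set in the topology of pointwise convergence. Each H\"older inequality and each lower bound is a closed condition involving finitely many points. Since $\tau$ and $H$ work for all finite subsets of $X$, any finitely many of these conditions can be satisfied at once. Hence all of them can.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:fold}]
Let $f$ be as in Proposition \ref{prop:main}. Constants may now depend on $\tau$. Given $r>0$, let $j$ be the largest integer with $r_j^\alpha>4r^\alpha$, so that $r\le r_j\le Cr$. For $y\in\RR^N$, the set $E=f^{-1}(B(y,r^\alpha))$ contains no member of $\CC_i$ for any $i\le j$.

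In case (b), it follows that $E$ is covered by $k$ balls of radius $r_j$. An $r$-path in the union of these balls has diameter at most $k(2r_j+r)$, so $f$ is Lipschitz light on $X^\alpha$.

In case (a), every $r$-path in $E$ has diameter at most $C_2r_j$, which again gives lightness. For $i\le j$, the part of $E$ in a ball of radius $r_{i-1}$ is covered by $\tau^{-s}$ balls of radius $r_i$. Iterating from scale $R$ down to scale $r_j$, we cover $E\cap B(x,R)$ by $C(R/r)^s$ balls of radius $r_j$. Each of these is covered by $C$ balls of radius $r$.

Finally, let $f$ be any $\alpha$-H\"older map with the covering property in (a). The set $f(B(x,R))$ is covered by $C(R/r)^{\alpha N}$ balls of radius $r^\alpha$. So $B(x,R)$ is covered by $C(R/r)^{\alpha N+s}$ balls of radius $r$, and $\dim_AX\le\alpha N+s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
A regular surjection preserves Assouad dimension, since images and preimages of balls are covered by boundedly many balls of comparable radius. Also $\dim_AX^\alpha=(\dim_AX)/\alpha$. Thus (i) follows from Theorem \ref{thm:fold}(b) and the characterization of porous sets in Section \ref{sec:prelim}. The same remarks give the forward implication in (ii). Conversely, let $Y$ be a quasisymmetric image of $X$ with $\dim_AY<N$. Then $Y^\alpha$ is also a quasisymmetric image of $X$, and (i) applies to $Y$ for $\alpha$ close to $1$.
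\end{proof}

\section{Proof of Theorem \ref{thm:link}}\label{sec:link}
Fix $n+3\le N\le2n$, so that $n\ge3$ and $N\ge6$. We may assume that $\epsilon<1$. Throughout this section, cubes carry the $\ell^\infty$ metric, and spaces glued from cubes carry the resulting length metric.

\subsection{Forced linking}
Let $V=I_0\sqcup I_1$ be a set of $N+3$ vertices, with
$$\#I_0=\lceil N/2\rceil+1,\qquad\#I_1=\lfloor N/2\rfloor+2.$$
Let $\Sigma_i$ be the boundary of the simplex spanned by $I_i$. The join $\Sigma_0*\Sigma_1$ is an $N$-sphere, whose faces are the subsets of $V$ containing neither $I_0$ nor $I_1$. Let $G$ be its $n$-skeleton. Then $G$ has a piecewise linear (PL) embedding in $\RR^N$ in which $\Sigma_0$ and $\Sigma_1$ have linking number $\pm1$.

The following is a variant of the lemmas in \cite{SS,FKT,ST}, with the same proof.

\begin{lemma}\label{lem:forced}
For every injective continuous map $f\colon G\to\RR^N$, the spheres $f(\Sigma_0)$ and $f(\Sigma_1)$ have odd linking number.
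\end{lemma}

\begin{proof}
Fix $v_0\in I_0$. Let $L$ be the complex consisting of the subsets of $V$ with fewer than $(N+3)/2$ elements, and of those with exactly $(N+3)/2$ elements that contain $v_0$. Of any two complementary subsets of $V$, exactly one belongs to $L$. The set $I_0$ is a maximal face of $L$, we have $I_1\notin L$ and $\Sigma_1\subseteq L$, and $\dim L=\lceil N/2\rceil\le n$. So $L\setminus\{I_0\}$ is a subcomplex of $G$.

For a general position PL map $L\to\RR^N$, count modulo $2$ the intersections between images of disjoint faces whose dimensions add up to $N$. By van Kampen's argument \cite[Section 3]{ST}, this count is independent of the map, provided that the following holds: for disjoint faces $F,F'$ whose dimensions add up to $N-1$, there is an even number of ways to enlarge one of them by a vertex while keeping them disjoint faces. In our case $F\cup F'$ omits two vertices $u,u'$. Exactly one of $F\cup\{u\}$ and $F'\cup\{u'\}$ is a face, and so is exactly one of $F\cup\{u'\}$ and $F'\cup\{u\}$. The number of ways is therefore $2$.

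Approximate $f$ on $L\setminus\{I_0\}$ by a general position PL map, so closely that disjoint faces keep disjoint images and the linking number is unchanged. Extend this map generically over $I_0$. The only intersections counted are then those between $I_0$ and $\Sigma_1$, so the count is the linking number modulo $2$. It is odd for the standard embedding, and hence for $f$.
\end{proof}

We next thicken the two spheres and pull them apart. Let $h\colon G\to[0,1]$ be affine on faces and equal to $i$ on $I_i$. Choose $v_i\in I_i$, and put
$$S_0=(\Sigma_0*v_1)\cap\{h\le\tfrac13\},\qquad
S_1=\begin{cases}(\Sigma_1*v_0)\cap\{h\ge\tfrac23\}&\text{if }N<2n,\\ \Sigma_1&\text{if }N=2n.\end{cases}$$
These are disjoint connected PL manifolds of dimension between $3$ and $n$, contained in $G$. If $N<2n$, each $S_i$ is a cylinder over $\Sigma_i$. We call the nonempty level sets of $h$ on $S_i$ its \emph{slices}. A slice of $S_i$ is isotopic to $\Sigma_i$ within $S_i$. By Lemma \ref{lem:forced}, every embedding of $G$ in $\RR^N$ links each slice of $S_0$ with each slice of $S_1$.

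Triangulate $G$ so that $S_0$, $S_1$, $\{h\le\frac12\}$ and $\{h\ge\frac12\}$ are subcomplexes. The cubical barycentric subdivision identifies $G$, by a PL homeomorphism, with a union of faces of a unit cube of high dimension. The function $h$ is Lipschitz on each of these faces. For a positive integer $T$, put
$$G_T=\big(\{h\le\tfrac12\}\times\{0\}\big)\cup\big(\{h=\tfrac12\}\times[0,T]\big)\cup\big(\{h\ge\tfrac12\}\times\{T\}\big),$$
divided into unit cubes. The level set $\{h=\frac12\}$ has a product neighborhood in $G$. So $G_T$ is PL homeomorphic to $G$, by a map that is the identity on $S_0$ and $S_1$.

For $i=0,1$, fix an edge $e_i$ of $S_i$ and glue on a \emph{ribbon} $e_i\times[0,2]$ along $e_i\times\{0\}$. Call the edge $e_i\times\{2\}$ its \emph{foot}. We call the resulting complex a \emph{bridge} and denote it by $\Gamma_T$. Its $i$th \emph{end} consists of the top-dimensional cubes of $S_i$ and the two squares of the $i$th ribbon. We record three properties.
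\begin{itemize}
\item The ends do not depend on $T$. Let $\nu$ be their total number of cubes.
\item Any two cubes of one end are joined by a chain of cubes of that end in which consecutive cubes share an edge.
\item Each foot is isometrically embedded in $\Gamma_T$, and the two feet are at distance at least $T$.
\end{itemize}

\subsection{Construction of the space}
Let $t$ be a large integer, to be chosen in terms of $n,N,\epsilon$, and let $b=2^t$. We define a rooted tree of cubes, called \emph{cells}, each of dimension between $2$ and $n$ and equipped with coordinates. The root is $Q_0=[0,1]^n$.

The \emph{mark} of a cell $Q$ of side $\ell(Q)$ is the segment of length $\ell(Q)/4$ that starts at its center and points in the first coordinate direction.

Let $Q$ be a cell of dimension $m$. Label its $b^m$ dyadic subcubes of side $\ell(Q)/b$ by the elements of $\{0,1\}^{mt}$. For each pair $R,R'$ of them whose labels differ in exactly one bit, take a copy of $\Gamma_{4b}$ scaled by $\ell(Q)/4b$, and glue its feet isometrically to the marks of $R$ and $R'$. We say that $Q$ \emph{owns} these bridges. The \emph{children} of $Q$ are its $2^m$ dyadic subcubes of side $\ell(Q)/2$, together with the cubes in the ends of the bridges it owns. In particular, all dyadic subcubes of a cell are cells.

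The mark of $Q$ lies in the relative interior of $Q$ and misses the relative interiors of its proper dyadic subcubes. Hence distinct cells have disjoint marks. At most $nt$ ribbons are glued to any mark.

Let $Y_j$ be the union of $Q_0$ and the bridges owned by cells of depth less than $j$. The feet of a bridge owned by $Q$ lie in $Q$ and are at distance at least $\ell(Q)$ within the bridge. So gluing on a bridge does not change existing distances. Let $X$ be the completion of $Y_\infty=\bigcup_jY_j$.

Let $X(Q)$ be the closure of the union of $Q$ and all bridges owned by $Q$ or its descendants. It is attached to the rest of $X$ only along $Q$. Up to scaling, this glued space depends only on $\dim Q$. Since sides decrease geometrically along the tree, $\diam X(Q)\le C\ell(Q)$. For every $j$, the space $X$ is the union of $Y_j$ and the finitely many sets $X(Q)$ with $Q$ of depth $j$. Thus $X$ is a compact length space, and so it is geodesic.

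\subsection{Dimension and topology}
In this subsection, constants may depend on $t$.

\begin{lemma}\label{lem:local}
Let $r<1$ be a power of $2$ and let $x\in X$. Then $B(x,r)$ lies in a set $U$ that is a union of boundedly many cubes of side $r/4b$ and sets $X(Q)$ with $\ell(Q)\le r$. The length metric of $U$ agrees with $d$ on $B(x,r)$. Up to scaling, there are only finitely many possibilities for the length space $U$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of $Q_0$ and the bridges owned by cells of side greater than $r$. It is isometrically embedded in $X$. Call a cell \emph{terminal} if its side is at most $r$ and that of its parent is greater than $r$. Terminal cells lie in $Z$ and have side at least $r/2b$. The space $X$ is the union of $Z$ and the sets $X(Q)$ with $Q$ terminal.

Divide $Z$ into cubes of side $r/4b$. These are glued along faces. Since the marks are disjoint, each point lies in boundedly many cubes. Two disjoint cubes are at distance at least $r/(4bn)$. To see this, consider the function that is multi-affine on each cube, vanishes at the vertices of the first cube, and equals $1$ at all other vertices.

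It follows that a ball of radius $Cr$ meets boundedly many cubes of $Z$, and so $B(x,2r)$ meets boundedly many $X(Q)$ with $Q$ terminal. Let $U$ be the union of the cubes and the sets $X(Q)$ that meet $B(x,2r)$. Geodesics between points of $B(x,r)$ stay in $B(x,2r)\subseteq U$. Finally, $U$ is determined up to scaling by a gluing pattern of boundedly many cubes and by the positions and coordinates of the terminal cells among them.
\end{proof}

\begin{lemma}\label{lem:dim}
If $t$ is large, then $\dim_AX<n+\epsilon$ and $\dim_NX=n$.
\end{lemma}

\begin{proof}
Let $s=n+\epsilon/2$. For every cell $Q$,
$$\sum_{Q'\text{ a child of }Q}\ell(Q')^s\le\big(2^{n-s}+nt\,b^n\nu\,(4b)^{-s}\big)\ell(Q)^s.$$
For large $t$ the factor in parentheses is less than $1$. The sum of $\ell(Q')^s$ over all descendants $Q'$ of $Q$ is then at most $C\ell(Q)^s$.

Let $\rho<\ell(Q)$. Consider $Q$ and its descendants of side greater than $\rho$. Each such cell $Q'$, together with the bridges it owns, is covered by $C(\ell(Q')/\rho)^n\le C(\ell(Q')/\rho)^s$ sets of diameter $\rho$. The rest of $X(Q)$ is covered by sets $X(Q'')$ with $\rho/4b<\ell(Q'')\le\rho$, and there are at most $C(\ell(Q)/\rho)^s$ of these. So $X(Q)$ is covered by $C(\ell(Q)/\rho)^s$ sets of diameter $C\rho$. By Lemma \ref{lem:local}, $\dim_AX\le s$. Since $X$ contains an $n$-cube and $s<n+1$, \eqref{eq:dims} gives $\dim_NX=n$.
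\end{proof}

\begin{lemma}\label{lem:embed}
The space $X$ embeds topologically in $\RR^N$ and is uniformly embeddable there.
\end{lemma}

\begin{proof}
Define a retraction $\pi_j\colon Y_{j+1}\to Y_j$ as follows. On a bridge owned by a cell $Q$ of depth $j$, it sends the copy of $G_{4b}$ to the center $c_Q$ of $Q$. It sends the point of a ribbon at height $v\in[0,2]$ above a point $u$ of the foot to $(1-\frac v2)u+\frac v2c_Q$. Then $\pi_j$ maps each child of $Q$ into $Q$. If both cubes are scaled to have side $1$, its Lipschitz constant on the child is at most $1/2$.

Composing these retractions gives maps $\rho_j\colon Y_\infty\to Y_j$. If $Q$ has depth $i\ge j$, then $\rho_i$ maps $X(Q)\cap Y_\infty$ into $Q$, and so $\rho_j$ maps this set to one of diameter at most $2^{j-i}$. Also, $\rho_j$ is continuous on $Y_i$. The closed sets $Y_i$ and $X(Q)$, with $Q$ of depth $i$, cover $X$ and meet one another only in $Y_i$. So $\rho_j$ has oscillation at most $2^{j-i+1}$ at every point of $X$. Letting $i\to\infty$, we see that $\rho_j$ extends continuously to $X$. It satisfies $d(\rho_j(x),x)\le C2^{-j}$.

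Given a PL embedding $g_j\colon Y_j\to\RR^N$ and $\eta_j>0$, there is a PL embedding $g_{j+1}$ of $Y_{j+1}$ with $|g_{j+1}-g_j\circ\pi_j|<\eta_j$. Indeed, keep $g_j$ on $Y_j$, and embed the new copies of $G_{4b}$ in disjoint tiny balls that miss $g_j(Y_j)$ and lie near the respective points $g_j(c_Q)$. Extend over the ribbons by a PL approximation of $g_j\circ\pi_j$ in general position. The result is an embedding because ribbons have dimension $2$, while $n+2<N$.

Start from the standard embedding $g_0$ of $Q_0$. Choose the $\eta_j$ successively so small that, for all $j$,
$$\sum_{i\ge j}\eta_i<\tfrac12\min\{|g_j(u)-g_j(u')|:u,u'\in Y_j,\ d(u,u')\ge2^{-j}\}.$$
Then $g_j\circ\rho_j$ converges uniformly to a continuous map $g$. If $x\ne y$, then $d(\rho_j(x),\rho_j(y))\ge2^{-j}$ for large $j$, and hence $g(x)\ne g(y)$. Thus $g$ is an embedding.

In particular, each of the finitely many compact models $U$ in Lemma \ref{lem:local} embeds in $\RR^N$. Fix one embedding of each model, along with $g$ for large balls. These finitely many maps and their inverses have a common modulus of continuity, which gives uniform embeddability.
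\end{proof}

\subsection{Accumulation of shortcuts}
Suppose that $f\colon X\to\RR^N$ is injective and that one of the following holds:
\begin{enumerate}
\item[(H)] $f$ is $\frac12$-H\"older;
\item[(Q)] $N<2n$ and $f$ is quasisymmetric.
\end{enumerate}
We will reach a contradiction if $t$ is large. Assign to each cell the weight $w(Q)=\ell(Q)^{1/2}$ in case (H). In case (Q), put
$$w(Q)=\Big(\sum_{Q'}\big(\diam f(Q')\big)^N\Big)^{1/N},$$
where $Q'$ runs over $Q$ and all its descendants.

\begin{lemma}\label{lem:weight}
In case (Q) the weights are finite. If $\mathcal F$ is a family of descendants of $Q$, none of which is a descendant of another, then
\begin{equation}\label{eq:packing}
\sum_{R\in\mathcal F}w(R)^N\le w(Q)^N.
\end{equation}
\end{lemma}

\begin{proof}
For each cell $Q$, choose a bridge that it owns, and let $x_Q$ be the center of a maximal cube in the part $\{h=\frac12\}\times[0,4b]$ of that bridge. Nothing is ever glued to the relative interior of this cube, so $d(x_Q,x_{Q'})\ge\ell(Q)/8b$ for all $Q'\ne Q$. On the other hand, $Q$ lies within a constant multiple of $\ell(Q)$ from $x_Q$. By quasisymmetry there is a constant $H$, depending on $f$ and $t$, with
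$$\diam f(Q)\le H|f(x_Q)-f(x_{Q'})|\qquad(Q'\ne Q).$$
The balls of radius $\diam f(Q)/2H$ about the points $f(x_Q)$ are therefore disjoint. They lie in a bounded subset of $\RR^N$, so comparing volumes gives $w(Q_0)<\infty$. Inequality \eqref{eq:packing} is immediate from the definition.
\end{proof}

Let $a(Q)$ be the average of $f$ over $Q$ with respect to Lebesgue measure, and let $\osc(Q)$ be the average of $|f-a(Q)|$ over $Q$. In both cases
$$\Theta=\sup_Q\frac{\osc(Q)}{w(Q)}<\infty.$$
We will show that $\Theta\le\Theta/2$. For this it is essential that, from now on, \emph{all constants $C$ depend only on $n$, $N$ and the fixed ends of the bridge, and not on $t$ or $f$.}

\begin{lemma}\label{lem:trace}
Let $Q$ be a cell.
\begin{enumerate}[(i)]
\item The average of $f$ over any edge of $Q$, or over the mark of $Q$, is within $C\Theta w(Q)$ of $a(Q)$.
\item In case (H), $|f-a(Q)|\le C\Theta w(Q)$ on all of $Q$.
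\item In case (Q), if $Q$ is a top-dimensional cube of $S_0$ or $S_1$ in some bridge, then
$$\int_0^1\sup_{Q\cap\{h=u\}}|f-a(Q)|\,du\le C\Theta w(Q),$$
where the supremum over the empty set is $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x\in Q$, choose nested dyadic subcubes $Q=R_0\supset R_1\supset\cdots$ containing $x$, with $\ell(R_j)=2^{-j}\ell(Q)$. Since $|a(R_{j+1})-a(R_j)|\le2^n\osc(R_j)$ and $f$ is continuous,
\begin{equation}\label{eq:telescope}
|f(x)-a(Q)|\le2^n\Theta\sum_{j\ge0}w(R_j).
\end{equation}
In case (H) this proves (ii), and hence (i).

In case (Q), scale $Q$ to have side $1$, and let $\phi$ be a $C$-Lipschitz real function on it. Let $E_j(u)$ be the sum of $w(R)^N$ over the dyadic subcubes $R$ of side $2^{-j}$ that meet $\{\phi=u\}$. Each such cube meets a set of levels of measure at most $C2^{-j}$. So \eqref{eq:packing} gives $\int E_j\le C2^{-j}w(Q)^N$. Since $E_j$ is supported in an interval of length $C$, H\"older's inequality gives $\int E_j^{1/N}\le C2^{-j/N}w(Q)$. By \eqref{eq:telescope},
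$$\int_{\RR}\sup_{\{\phi=u\}}|f-a(Q)|\,du\le2^n\Theta\sum_{j\ge0}\int_{\RR}E_j^{1/N}\le C\Theta w(Q).$$
Taking $\phi=h$ gives (iii). Taking for $\phi$ the coordinate along the edge or the mark gives (i).
\end{proof}

The next lemma expresses that a bridge is a shortcut: its estimate involves the ends of the bridge, but not its length.

\begin{lemma}\label{lem:shortcut}
Consider a bridge glued to the marks of $R$ and $R'$. Let $W$ be the sum of $w(R)$, $w(R')$ and the weights of the $\nu$ cubes in its ends. Then
$$|a(R)-a(R')|\le C\Theta W.$$
\end{lemma}

\begin{proof}
Say that the end containing $S_0$ is the one glued to $R$. Apply Lemma \ref{lem:trace}(i) to its foot, which is both the mark of $R$ and an edge of a ribbon square, and then to chains of shared edges. This shows that $|a(Q)-a(R)|\le C\Theta W$ for every cube $Q$ of that end.

In case (H), Lemma \ref{lem:trace}(ii) now shows that the slice $\Sigma_0$ is mapped into the closed ball of radius $C\Theta W$ about $a(R)$. In case (Q), sum Lemma \ref{lem:trace}(iii) over the top-dimensional cubes of $S_0$, and choose a level $u\in[0,\frac13]$ at which the integrand is at most its average over that interval. The slice at this level is mapped into such a ball. In the same way, some slice of $S_1$ is mapped into the closed ball of radius $C\Theta W$ about $a(R')$.

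Since $f$ is injective on the bridge, the images of these two slices have odd linking number. Cycles in disjoint closed balls have linking number zero, so the two balls meet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Let $Q$ be a cell of dimension $m\ge2$. Let $R$ be chosen uniformly at random among its $b^m$ labeled subcubes. Write $R^{(i)}$ for the subcube whose label differs from that of $R$ in the $i$th bit. We have $a(Q)=\EE\,a(R)$. Passing from $R$ to an independent copy of it one bit at a time, we obtain
\begin{equation}\label{eq:poincare}
\begin{aligned}
\osc(Q)&\le\EE\osc(R)+\EE|a(R)-a(Q)|\\
&\le\Theta\,\EE\,w(R)+\sum_{i=1}^{mt}\EE|a(R)-a(R^{(i)})|.
\end{aligned}
\end{equation}

Fix $i$, and let $W$ be the quantity of Lemma \ref{lem:shortcut} for the bridge joining $R$ to $R^{(i)}$. In case (H), $W\le Cb^{-1/2}w(Q)$. In case (Q), the labeled subcubes and the end cubes of the $b^m/2$ bridges in question form a family to which \eqref{eq:packing} applies. So $\EE\,W^N\le Cb^{-m}w(Q)^N$. In both cases
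$$\EE\,w(R)\le\EE\,W\le Cb^{-2/N}w(Q).$$
Combining this with \eqref{eq:poincare} and Lemma \ref{lem:shortcut}, and taking the supremum over $Q$, we get
$$\Theta\le Ct\,2^{-2t/N}\,\Theta.$$

Choose $t$ so large that Lemma \ref{lem:dim} applies and $Ct\,2^{-2t/N}\le1/2$. This choice does not depend on $f$. Then $\Theta=0$, so $f$ is constant on $Q_0$, contradicting injectivity. This proves (ii) and the first assertion of (i).

A bi-Lipschitz embedding of $X^\alpha$ with $\alpha\ge1/2$ would be an injective $\frac12$-H\"older map, since $X$ is bounded. For $\alpha<1/2$, the Hausdorff dimension of $X^\alpha$ is at least $n/\alpha>2n\ge N$, so again there is no such embedding. The remaining assertions of the theorem are Lemmas \ref{lem:dim} and \ref{lem:embed}.
\end{proof}

\end{document}
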